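\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ang}{{\not\negmedspace\nabla}}

\begin{document}

\title[Localized energy estimates by completing a square]
{A short proof of localized energy estimates on high dimensional
Schwarzschild space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laul and Metcalfe proved a localized energy estimate for the wave
equation on the $(1+n)$-dimensional Schwarzschild space-times, $n\ge 4$.
We give a short proof of their estimate, with the same weights. The main
multiplier is that of Morawetz with two elementary factors inserted, and
its positivity follows in all of these dimensions by completing one
square.
\end{abstract}

\maketitle

\section{Introduction}

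A localized energy estimate bounds a weighted space-time $L^2$ norm of a
wave and its derivatives by the initial energy. On Minkowski space the
model is the inequality of Morawetz \cite{M}, which comes from pairing the
wave equation with $\partial_r\phi+\frac{n-1}{2r}\phi$. On a black hole
background this multiplier has to be adapted to the null geodesics that
are trapped on the photon sphere. For the $(1+3)$-dimensional
Schwarzschild space-time this was done in, among other works, \cite{BS},
\cite{BSt}, \cite{DR}, \cite{MMTT}. Higher dimensions were treated by Laul
and Metcalfe \cite{LM} and, independently, by Schlue \cite{Schlue}. In all
of these constructions, much of the work goes into the sign of the
undifferentiated term.

Our purpose is to give a short proof of the theorem of \cite{LM}. The
exterior region of the Schwarzschild space-time with $n$ space dimensions
\cite{T} is $\M=\R\times(r_s,\infty)\times\Sp^{n-1}$, with metric
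\[
ds^2=-\xi\,dt^2+\xi^{-1}dr^2+r^2d\omega^2,\qquad
\xi=1-\Bigl(\frac{r_s}{r}\Bigr)^{n-2}.
\]
The photon sphere lies at $r_{ps}=(n/2)^{1/(n-2)}r_s$. Let $\nabla_\omega$
and $\Delta_\omega$ be the gradient and Laplacian of the unit sphere, and
let $\ang=r^{-1}\nabla_\omega$. The equation $\Box_g\phi=0$ reads
\begin{equation}\label{wave}
r^{n-1}\xi^{-1}\phi_{tt}-\partial_r\bigl(r^{n-1}\xi\phi_r\bigr)
-r^{n-3}\Delta_\omega\phi=0,
\end{equation}
and pairing it with $\phi_t$ gives the conservation of
\[
E[\phi](t)=\int_{\Sp^{n-1}}\int_{r_s}^\infty
\Bigl[\xi^{-1}\phi_t^2+\xi\phi_r^2+|\ang\phi|^2\Bigr]r^{n-1}\,dr\,d\omega .
\]
With $L=1-\log\frac{r-r_s}{r}$, the localized energy norm of \cite{LM} is
\[
\|\phi\|_{LE}^2=\int_0^\infty\int_{\Sp^{n-1}}\int_{r_s}^\infty
\Bigl[c_r\,\xi\phi_r^2+c_\omega|\ang\phi|^2+c_0\phi^2\Bigr]
r^{n-1}\,dr\,d\omega\,dt,
\]
\[
c_r=\frac{1}{r^nL^2},\qquad
c_\omega=\frac1r\Bigl(\frac{r-r_{ps}}{r}\Bigr)^2,\qquad
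c_0=\frac{1}{r^2(r-r_s)L^4}.
\]

\begin{theorem}[Laul--Metcalfe]\label{main}
Let $n\ge4$, and let $\phi$ be a smooth solution of $\Box_g\phi=0$ on
$\M$ such that $\phi(0,r,\cdot)\to0$ in $L^2(\Sp^{n-1})$ as $r\to\infty$.
Then
\begin{equation}\label{est}
\sup_{t\ge0}E[\phi](t)+\|\phi\|_{LE}^2\lesssim E[\phi](0),
\end{equation}
with a constant that depends only on $n$ and $r_s$.
\end{theorem}

For data of finite energy, the condition at infinity only fixes an
additive constant. It is implicit in \cite{LM}, and it is needed because
nonzero constants violate \eqref{est}. Nothing is assumed at the horizon.

The proof rests on the multiplier
\begin{equation}\label{mult}
\xi\Bigl[\Bigl(1-\Bigl(\frac{r_{ps}}{r}\Bigr)^{n-1}\Bigr)\partial_r\phi
+\frac{n-1}{2r}\phi\Bigr].
\end{equation}
This is the first of the two summands that make up the multiplier of
\cite{LM}. Its undifferentiated term is negative near the horizon. To
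repair this, \cite{LM} adds a logarithmic summand in the manner of
\cite{MMTT}, regularizes it at both ends, and checks positivity in four
regions. Our observation is that no repair is needed. After adding the
$r$-derivative of a constant multiple of $r^{n-3}\xi\phi^2$, the non-angular
terms form a quadratic form in $(\xi\phi_r,\phi)$ that is visibly positive
for every $n\ge4$. The logarithmic weights at the horizon are recovered
afterwards, at which point errors no longer have to be small.

The shortest earlier argument that we know of is due to Holzegel,
Mavrogiannis and Velozo Ruiz \cite{HMV}, who derive a different explicit
multiplier from the geodesic flow. They work out the cases $n=3$ and $n=4$,
and remark that the method extends to higher dimensions. In each case they
split off the spherical mean, use a Poincar\'e inequality for the remainder
and a Hardy inequality for the mean, and verify two polynomial inequalities
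specific to the dimension. The estimates they state do not include the
logarithmic weights. The proof below needs no splitting of $\phi$, and a
single computation covers all $n\ge4$.

The general devices that we use are known. Trading part of the $\phi_r^2$
term for a positive multiple of $\phi^2$ is a Hardy argument that appears
in \cite{BS}, \cite{AB}, \cite{Stogin}, \cite{HMV}, \cite{HK}. Our second
multiplier has no lower order term, like the one used for spherically
symmetric waves in \cite{DR}. The Hardy inequalities of Section 3 are
variants of those in \cite{DR}, \cite{LM}. Every identity and inequality of
this kind that we need is proved below.

\section{Construction of the multipliers}

By scaling we take $r_s=1$, so that
\[
\xi=1-r^{2-n}\approx\frac{r-1}{r},\qquad r_{ps}^{n-2}=\frac n2,\qquad
L\ge1,\qquad L'=-\frac1{r(r-1)}.
\]
We take $\phi$ to be real, and we first suppose that its data are
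compactly supported in $(1,\infty)\times\Sp^{n-1}$. This assumption is
removed at the end of Section 3. Causal curves satisfy $|dr/dt|\le\xi$, and
$\int dr/\xi$ diverges at both ends. Hence $\phi$ has compact support on
each slab $0\le t\le T$, and integrations by parts in $r$ produce no
boundary terms.

We write $\iint$ for the integral over a time slice with respect to
$dr\,d\omega$, and $\iiint=\int_0^T\iint\,dt$. The notation $F\equiv G$
means that $\iint F=\iint G$ at each time. Set
\[
v=\xi\phi_r,\qquad s=\frac{r_{ps}}{r},\qquad
B(t)=\iint\bigl(r^{n-1}|\phi_t\phi_r|+r^{n-2}|\phi\phi_t|\bigr).
\]

Let $a(r)$ be smooth on $(1,\infty)$, and multiply \eqref{wave} by
$ar^{1-n}v$. Integrating by parts in its three terms, in order, gives
\[
0\equiv\Bigl[\partial_t(a\phi_t\phi_r)+\frac{a'}2\phi_t^2\Bigr]
+\frac12\bigl(ar^{2-2n}\bigr)'\bigl(r^{n-1}v\bigr)^2
-\frac12\bigl(a\xi r^{-2}\bigr)'|\nabla_\omega\phi|^2 .
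\]
Since $(\xi r^{-2})'=-2r^{-3}(1-s^{n-2})$, this is
\begin{equation}\label{A}
0\equiv\partial_t(a\phi_t\phi_r)
+\frac{a'}2\bigl(\phi_t^2+v^2-\xi|\ang\phi|^2\bigr)
-\frac{(n-1)a}{r}v^2+\frac ar(1-s^{n-2})|\ang\phi|^2 .
\end{equation}
We shall use \eqref{A} with two choices of $a$.

\medskip
\noindent{\bf\em The main multiplier.}
Multiply \eqref{wave} by $\xi\phi/r$. Since
$r^{n-1}(\xi/r)'=\frac{n-1}{r}-r^{n-3}$, we get
\begin{equation}\label{B}
0\equiv\partial_t(r^{n-2}\phi\phi_t)
+r^{n-2}\bigl(-\phi_t^2+v^2+\xi|\ang\phi|^2\bigr)
+\Bigl(\frac{n-1}{r}-r^{n-3}\Bigr)v\phi .
\end{equation}
The term $-r^{n-3}v\phi$ is cancelled by a total derivative. As
$r^{n-3}\xi=r^{n-3}-r^{-1}$,
\begin{equation}\label{C}
0\equiv\frac12\partial_r\bigl(r^{n-3}\xi\phi^2\bigr)
=r^{n-3}v\phi+\frac{p}{2r}\phi^2,\qquad p=(n-3)r^{n-3}+\frac1r .
\end{equation}
Take $a=r^{n-1}-r_{ps}^{n-1}$ in \eqref{A}, and add $\frac{n-1}2$ times the
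sum of \eqref{B} and \eqref{C}. This amounts to using the multiplier
\eqref{mult}. The terms in $\phi_t^2$ and in $\xi|\ang\phi|^2$ cancel, and
we are left with
\begin{equation}\label{base}
-\partial_t\Bigl(a\phi_t\phi_r+\frac{n-1}2r^{n-2}\phi\phi_t\Bigr)
\equiv\frac{n-1}{r}\,Q+r^{n-2}(1-s^{n-1})(1-s^{n-2})|\ang\phi|^2,
\end{equation}
where
\[
Q=r_{ps}^{n-1}v^2+\frac{n-1}2v\phi+\frac p4\phi^2 .
\]

The angular coefficient in \eqref{base} is at least $r^{n-2}(1-s)^2$,
because $(1-s^j)/(1-s)\ge1$ for $j\ge1$. For $Q$, we complete the square:
\[
Q=\frac{n-1}2\Bigl(v+\frac\phi2\Bigr)^2
+\Bigl(r_{ps}^{n-1}-\frac{n-1}2\Bigr)v^2
+\frac14\Bigl(p-\frac{n-1}2\Bigr)\phi^2 .
\]
Here $r_{ps}^{n-1}\ge r_{ps}^{n-2}=\frac n2$. Moreover, for $n\ge4$ we have
$p'=(n-3)^2r^{n-4}-r^{-2}\ge0$, so that
$p\ge p(1)=n-2\ge\frac23(n-1)$. Therefore
\[
Q\ge\frac12v^2+\frac p{16}\phi^2\ge\frac12v^2+\frac{r^{n-3}}{16}\phi^2 .
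\]
Integrating \eqref{base} over the slab now yields
\begin{equation}\label{first}
\iiint\Bigl(\frac{v^2}r+r^{n-2}(1-s)^2|\ang\phi|^2+r^{n-4}\phi^2\Bigr)
\lesssim B(0)+B(T).
\end{equation}
The angular weight here is exactly $c_\omega r^{n-1}$. The other two
weights dominate those of the $LE$ norm except as $r\to1$.

\medskip
\noindent{\bf\em The weight at the horizon.}
We return to \eqref{A}, this time with
\[
a=b^3,\qquad b=\frac1{L(r)}-\frac1{L(r_{ps})},\qquad\text{so that}\qquad
a'=\frac{3b^2}{r(r-1)L^2}\ge0 .
\]
The function $b$ is smooth and increasing, vanishes at $r_{ps}$, and
satisfies $|b|\le1$. It follows that $a(1-s^{n-2})\ge0$, so the last term
of \eqref{A} can be discarded. It also follows that $|b|\lesssim|1-s|$, and
hence $a'\xi\lesssim(1-s)^2$. Thus \eqref{A} and \eqref{first} give
\[
\iiint a'(\phi_t^2+v^2)
\lesssim B(0)+B(T)+\iiint\Bigl(\frac{v^2}r+(1-s)^2|\ang\phi|^2\Bigr)
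\lesssim B(0)+B(T).
\]
Near $r=1$ we have $a'v^2\approx\xi L^{-2}\phi_r^2$, and away from $r=1$
we have $v^2\approx\xi\phi_r^2$. Combining the last estimate with
\eqref{first}, we conclude that
\begin{equation}\label{second}
\iiint\frac{\xi}{rL^2}\phi_r^2\lesssim B(0)+B(T).
\end{equation}
The weight on the left is exactly $c_r\xi r^{n-1}$.

\section{Hardy inequalities and the time boundary terms}

It remains to obtain the weight $c_0$ near the horizon, to bound $B$, and
to remove the assumption on the support. The first two steps come from the
identity $U'\phi^2\equiv-2U\phi\phi_r$, valid for any smooth $U(r)$.

\medskip
\noindent{\bf\em The lower order term.}
Let $U=(rL)^{-3}$ and $\sigma=r^{-4}(r-1)^{-1}L^{-4}$. Then
$U'=3\sigma-3r^{-4}L^{-3}$, and
\[
2U|\phi\phi_r|\le\sigma\phi^2+\frac{U^2}{\sigma}\phi_r^2,\qquad
\frac{U^2}{\sigma}=\frac{r-1}{r^2L^2}\le\frac{\xi}{rL^2}.
\]
Consequently
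\begin{equation}\label{hardy}
2\iint\sigma\phi^2\le\iint\Bigl(\frac{\xi}{rL^2}\phi_r^2
+3r^{-4}\phi^2\Bigr).
\end{equation}
Since $c_0r^{n-1}\lesssim\sigma+r^{n-4}$, the estimates \eqref{first},
\eqref{second} and \eqref{hardy} show that
\[
\iiint\Bigl[c_r\xi\phi_r^2+c_\omega|\ang\phi|^2+c_0\phi^2\Bigr]r^{n-1}
\lesssim B(0)+B(T).
\]

\medskip
\noindent{\bf\em The time boundary terms.}
The choice $U=r^{n-2}-1=r^{n-2}\xi$ gives
$(n-2)r^{n-3}\phi^2\equiv-2r^{n-2}v\phi$. By the Schwarz inequality and
$\xi\le1$,
\[
\iint r^{n-3}\phi^2\le\frac4{(n-2)^2}\iint r^{n-1}v^2\lesssim E[\phi](t).
\]
Hence
\[
B(t)\le\iint\Bigl(r^{n-1}\bigl(\xi^{-1}\phi_t^2+\xi\phi_r^2\bigr)
+r^{n-3}\phi^2\Bigr)\lesssim E[\phi](t)=E[\phi](0).
\]
Letting $T\to\infty$ proves \eqref{est} for compactly supported data.

\medskip
\noindent{\bf\em General data.}
Let $\phi$ be as in Theorem \ref{main}, with $E[\phi](0)<\infty$. The
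variable $y=\int_r^\infty\rho^{1-n}\xi(\rho)^{-1}d\rho$ ranges over
$(0,\infty)$. Integrating $\phi_r$ from infinity and applying the Schwarz
inequality gives $\|\phi(0,r,\cdot)\|_{L^2(\Sp^{n-1})}^2\le y\,E[\phi](0)$.
Fix a smooth nonincreasing $\beta$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. For $N\ge2$, put $\chi_N=\beta(y/N)-\beta(Ny)$. At $t=0$,
\[
\iint r^{n-1}\xi(\partial_r\chi_N)^2\phi^2
\le E[\phi](0)\int_0^\infty y(\partial_y\chi_N)^2\,dy\lesssim E[\phi](0),
\]
uniformly in $N$. So the solution $\phi_N$ with the compactly supported
data $\chi_N(\phi,\phi_t)|_{t=0}$ satisfies
$E[\phi_N](0)\lesssim E[\phi](0)$. By finite speed of propagation,
$\phi_N=\phi$ on any given compact subset of $\M$ once $N$ is large.
Applying \eqref{est} to $\phi_N$ and using Fatou's lemma completes the
proof of Theorem \ref{main}. \qed

\medskip
\noindent{\em Remark.}
The same argument proves \eqref{est} for $n=3$, with $c_0/r$ in place of
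$c_0$. In \eqref{C}, use instead the total derivative
$\frac12\partial_r\bigl(\xi(1-2r^{-1}+2r^{-2})\phi^2\bigr)$. The term
$\frac{n-1}rQ$ in \eqref{base} then becomes
\[
\frac9{2r}\Bigl(v+\frac{2\phi}{9r}\Bigr)^2
+\frac{27r^2-76r+54}{18r^4}\phi^2\gtrsim\frac{v^2}r+\frac{\phi^2}{r^2},
\]
since $76^2<4\cdot27\cdot54$. This gives \eqref{first} with $r^{-2}\phi^2$
as its last term, and the remaining steps are unchanged.

\end{document}
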